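\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainth}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Def}{def}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Span}{Span}

\title{Hereditary completeness for systems of exponentials and convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

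\begin{document}

\begin{abstract}
For every log-concave measure $\mu$ on the line or in the plane with entire Laplace transform, we find the largest defect of a mixed system generated by a complete and minimal system of exponentials. It is the least $m\ge1$ for which $\Delta\log\|e^{\lambda\zeta}\|_{L^2(\mu)}=O(|\lambda|^{2m-2})$. We also prove that in the Bergman and Smirnov spaces of a Lipschitz Jordan domain the largest defect is one if the domain is convex, and is infinite otherwise.
\end{abstract}

\maketitle

\section{Introduction}

Let $\{v_n\}_{n\in\N}$ be an {\it exact}, that is, complete and minimal, system in a Hilbert space $X$, and let $\{v_n^*\}$ be its biorthogonal system. Each $x\in X$ has a formal expansion $\sum_n(x,v_n^*)v_n$. If any summation method is to recover $x$ from this series, then $x$ must lie in the closed span of its terms. The requirement that this hold for all $x$ is the counterpart of spectral synthesis for operators (see Markus \cite{Mar}). It can be phrased as follows.

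\begin{definition}
For $A\subset\N$ the family $\{v_n\}_{n\in A}\cup\{v_n^*\}_{n\notin A}$ is called a mixed system. Its defect is the dimension of its orthogonal complement. An exact system is hereditarily complete if all its mixed systems have defect zero.
\end{definition}

Two theorems describe the situation for exponentials in $L^2(-\pi,\pi)$. Young \cite{You} proved that the system biorthogonal to an exact system of exponentials is complete. Baranov, Belov and Borichev \cite{BBB1} proved that every mixed system has defect at most one, and that defect one occurs. The same statements hold for Gaussian Gabor systems, which are systems of complex exponentials in $L^2(\R,e^{-t^2}dt)$, see \cite{Bel,BBB3}. Young's theorem also extends to radial Fock spaces with mildly regular weights \cite{BBB4}. On the other hand, for reproducing kernels in de Branges spaces the biorthogonal system may be incomplete and the defect may be infinite \cite{BB,BBB2}. Both proofs of the bound on the defect rest on interpolation over a lattice, and they leave open which feature of the space is responsible for it. In the setting of Gabor systems, it was suggested in \cite{BBB3} that the largest defect might depend on time-frequency localization.

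Semenov \cite{Sem} constructed exact systems with real frequencies which are not hereditarily complete in $L^2(w)$, where $w\asymp(\pi-|t|)^\alpha$ and $0<\alpha<1$. He asked whether the defect in these spaces is always finite \cite[Question~1]{Sem}. The same question makes sense in the other classical setting for exponential series, the Smirnov and Bergman spaces of a planar domain (see \cite{LL,Lyu,Is}). We know of no earlier bound on the defect there, even for convex domains.

We show that the one-dimensional defect is a consequence of convexity. For log-concave weights we compute the largest defect exactly, and among Lipschitz Jordan domains its finiteness characterizes the convex ones.

\section{Main results}

Put $e_\lambda(\zeta)=e^{\lambda\zeta}$ for $\lambda\in\CC$. For a Hilbert space $X$ spanned by these functions, let $\Def X$ be the supremum of the defects of all mixed systems of all exact systems $\{e_\lambda\}_{\lambda\in\Lambda}$, $\Lambda\subset\CC$.

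\begin{definition}
Let $\Omega$ be an open interval of $\R$ or a convex domain in $\CC$, possibly unbounded. A measure $\mu$ on $\Omega$ belongs to the class $\LC$ if its density with respect to length or area, respectively, is $e^{-\varphi}$ with $\varphi$ convex, and if $e_\lambda\in L^2(\mu)$ for all $\lambda\in\CC$. We write $X(\mu)$ for the closed span of the exponentials in $L^2(\mu)$ and put
\[
V_\mu(\lambda)=\partial_\lambda\partial_{\bar\lambda}\log\int|e_\lambda|^2\,d\mu .
\]
\end{definition}

For an interval $X(\mu)=L^2(\mu)$. The number $V_\mu(\lambda)$ is the variance of $\zeta$ with respect to the probability measure $\mu_\lambda=\|e_\lambda\|^{-2}|e_\lambda|^2\mu$.

\begin{mainth}\label{thm:1}
For every $\mu\in\LC$ we have
\[
\Def X(\mu)=\inf\bigl\{m\in\N \mid V_\mu(\lambda)=O(|\lambda|^{2m-2})\text{ as }\lambda\to\infty\bigr\},
\]
and some mixed system has exactly this defect, finite or infinite. If it is finite, then every exact system of exponentials in $X(\mu)$ has a complete biorthogonal system.
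\end{mainth}

\begin{corollary}\label{cor}
\begin{enumerate}
\item If $\mu\in\LC$ has bounded support, then $\Def X(\mu)=1$. The same is true for every measure comparable to $\mu$.
\item For $p>1$ we have $\Def L^2(\R,e^{-|t|^p}dt)=\bigl\lceil \frac{p}{2p-2}\bigr\rceil$.
\item We have $\Def L^2(\R,e^{-|t|\log(1+|t|)}dt)=\infty$.
\end{enumerate}
\end{corollary}

Part (1) answers Semenov's question, with the sharp bound and for all $\alpha>0$. It allows arbitrarily fast decay at the endpoints. Log-concavity cannot be replaced here by monotone decay, see Remark~\ref{rem:monotone}. Part (2) recovers the theorem of \cite{BBB3} for $p=2$ and shows that the Gaussian is the borderline case: for $p<2$ the defect exceeds one.

Our second result concerns the Bergman space $A^2(\Omega)$ and the Smirnov space $E^2(\Omega)$. Their norms are the $L^2$-norms for area on $\Omega$ and for arc length on $\partial\Omega$.

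\begin{mainth}\label{thm:2}
Let $\Omega$ be a bounded Jordan domain with Lipschitz boundary, and let $X$ be $A^2(\Omega)$ or $E^2(\Omega)$.
\begin{enumerate}
\item If $\Omega$ is convex, then $\Def X=1$, and every exact system of exponentials in $X$ has a complete biorthogonal system.
\item If $\Omega$ is not convex, then some exact system of exponentials in $X$ has a mixed system of infinite defect.
\end{enumerate}
\end{mainth}

Every bounded convex domain is Lipschitz, so (1) involves no regularity assumption. Both theorems will be derived from a statement about the equation $u'-\lambda u=h$.

\begin{definition}
Let $X$ be a Hilbert space continuously embedded in $L^1_{\rm loc}$ of an open interval, or in the space of holomorphic functions on a domain. We call $X$ admissible if $\lambda\mapsto e_\lambda$ is an entire $X$-valued function whose values span a dense subspace, and if the equation $u'-\lambda u=h$ has a solution $u\in X$ for all $h\in X$ and $\lambda\in\CC$.
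\end{definition}

Let $S_\lambda h$ be the solution of least norm, that is, the one orthogonal to $e_\lambda$. The operator $S_\lambda$ is bounded by the closed graph theorem. Put
\[
\kappa(\lambda)=\|S_\lambda\|,\qquad m(X)=\inf\{m\in\N\mid\kappa(\lambda)=O(|\lambda|^{m-1})\text{ as }\lambda\to\infty\}.
\]

\begin{mainth}\label{thm:3}
Let $X$ be admissible.
\begin{enumerate}
\item Some exact system of exponentials in $X$ has a mixed system of defect at least $m(X)$. This includes the case $m(X)=\infty$.
\item If $m(X)<\infty$, then every exact system of exponentials in $X$ has a complete biorthogonal system.
\item If $m(X)<\infty$ and for every $h\in X$
\begin{equation}\label{eq:star}
\int_{|w|<r}\|S_wh\|^2\,dA(w)=O(\log r),\qquad r\to\infty,
\end{equation}
then $\Def X=m(X)$.
\end{enumerate}
\end{mainth}

Convexity enters through the Poincar\'e inequality, which gives $\kappa^2\asymp V_\mu$, and through \eqref{eq:star}. To prove \eqref{eq:star} we show that convexity of $\varphi$ makes the adjoint of differentiation hyponormal, and that the regularized resolvent of a hyponormal operator is superharmonic in $\R^4$.

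The frequencies in our examples are complex, whereas those in \cite{Sem} are real. We also leave open whether Young's theorem holds for $\mu\in\LC$ when $\Def X(\mu)=\infty$.

Section~\ref{sect:Prelim} translates the problem into the language of entire functions. The theorems are proved in Section~\ref{sect:Proof}, apart from the lemmas collected in Section~\ref{sect:Tech}.

\subsection{Notations}
We use $\N=\{1,2,\dots\}$ and $\inf\emptyset=\infty$. The sign $\lesssim$ denotes an inequality up to a positive constant factor, and $\asymp$ a two-sided one. Area measure is $dA$. The letter $\zeta$ is the variable in $\Omega$, while $z,w,s,\lambda$ are frequencies. An {\it exponential sum} is a finite linear combination of the $e_\lambda$. The zero set of an entire function $F$ is $Z(F)$, and $\PP_d$ is the space of polynomials of degree less than $d$.

\section{Preliminary results}\label{sect:Prelim}

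\subsection{The space of Laplace transforms}
Let $X$ be admissible and let $\F$ be its dual, with the bilinear pairing $\langle h,F\rangle$. We identify $F\in\F$ with the entire function $F(z)=\langle e_z,F\rangle$. Thus $|F(z)|\le\|F\|\|e_z\|$, and a bounded sequence in $\F$ converges weakly if and only if it converges pointwise. For $n\ge0$ put
\[
\F_n=\{F\mid F,zF,\dots,z^nF\in\F\},\qquad \|F\|_n=\max_{0\le j\le n}\|z^jF\|,\qquad \F_\infty=\bigcap_n\F_n .
\]

\begin{proposition}\label{prop:div}
If $F\in\F$ and $F(\lambda)=0$, then $F/(z-\lambda)\in\F$ and
\begin{equation}\label{eq:div}
\langle h,F/(z-\lambda)\rangle=\langle S_\lambda h,F\rangle,\qquad h\in X.
\end{equation}
The space $\F_\infty$ is dense in every $\F_n$. The function $\kappa$ is continuous, and
\begin{equation}\label{eq:kappa}
1/\kappa(\lambda)=\inf\{\|(z-\lambda)U\|\mid U\in\F_\infty,\ \|U\|=1\}.
\end{equation}
\end{proposition}

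\begin{proof}
For $z\ne\lambda$ the vector $S_\lambda e_z$ differs from $e_z/(z-\lambda)$ by a multiple of $e_\lambda$. This gives \eqref{eq:div}. So division by $z-\lambda$ is the transpose of $S_\lambda\colon X\to e_\lambda^\perp$ and has norm $\kappa(\lambda)$. This is \eqref{eq:kappa} with $\F_1$ in place of $\F_\infty$. In particular, $1/\kappa$ is a positive Lipschitz function.

Differentiation, with its maximal domain, is closed and densely defined in $X$. The domain of its transpose is therefore dense in $\F$, and it lies in $\F_1$. The map $F\mapsto z^nF$ is an isomorphism of $\F_n$ onto the subspace $Y\subset\F$ of functions vanishing to order $n$ at $0$. It takes $\F_{n+1}$ onto $Y\cap\F_1$, which is dense in $Y$ because $Y$ is closed and has finite codimension. Thus $\F_{n+1}$ is dense in $\F_n$. Successive approximation with summable errors shows that $\F_\infty$ is dense in $\F_n$.
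\end{proof}

We record two consequences. First, for fixed polynomials with $\deg P\le\deg p$, the map $F\mapsto PF/p$ is bounded on the subspace of those $F\in\F$ for which $F/p$ is entire. Second, $\F_\infty$ contains functions without zeros in any given disk. Fix a polynomial $\omega$ and a function $\Theta\in\F_\infty$ with no zeros in common with $\omega$. By Hermite interpolation, every $U\in\F_\infty$ can be written as
\begin{equation}\label{eq:herm}
U=\omega U_1+P_U\Theta,\qquad U_1\in\F_\infty,\quad \deg P_U<\deg\omega .
\end{equation}
The coefficients of $P_U$ are bounded by a constant times the maximum of $|U|$ on a fixed disk.

\subsection{Mixed systems}\label{subs:mixed}
Call a nonzero function $G\in\F$ {\it rigid} if the only entire functions $T$ with $TG\in\F$ are the constants.

The system $\{e_\lambda\}_{\lambda\in\Lambda}$ is exact if and only if $\Lambda$ is a uniqueness set for $\F$ and there are $g_\lambda\in\F$ with $g_\lambda(\lambda')=\delta_{\lambda\lambda'}$ on $\Lambda$. Suppose this holds, fix $\lambda_0\in\Lambda$ and put $G=g_{\lambda_0}$. Then $G$ is rigid, since $(T-T(\lambda_0))G$ vanishes on $\Lambda$. Its zeros are simple and $Z(G)=\Lambda\setminus\{\lambda_0\}$: for any further zero $a$, the function $(z-\lambda_0)G/(z-a)$ would vanish on $\Lambda$. For $\lambda\ne\lambda_0$ the function $g_\lambda$ is a multiple of $(z-\lambda_0)G/(z-\lambda)$. Conversely, if $G$ is rigid, has simple zeros and $G(\lambda_0)\ne0$, then $Z(G)\cup\{\lambda_0\}$ is a uniqueness set, and the same formulas show that the corresponding system is exact.

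Let $\Lambda=\Lambda_1\sqcup\Lambda_2$. Under the Riesz identification of $X$ with $\F$, the orthogonal complement of $\{e_\lambda\}_{\lambda\in\Lambda_2}\cup\{e^*_\lambda\}_{\lambda\in\Lambda_1}$ becomes $N\ominus E$, where
\begin{equation}\label{eq:NE}
N=\{F\in\F\mid F|_{\Lambda_2}=0\},\qquad E=\overline{\Span}\{g_\lambda\mid\lambda\in\Lambda_1\}.
\end{equation}
So the defect equals $\dim N/E$. As in \cite{Sem}, it follows that the defect is unchanged on passing to an equivalent Hilbert norm. The number $m(X)$ and condition \eqref{eq:star} are unchanged as well.

\subsection{The size of $\kappa$}
The derivative $\dot e_\lambda=\partial_\lambda e_\lambda$ solves $u'-\lambda u=e_\lambda$. Hence $S_\lambda e_\lambda$ is the projection of $\dot e_\lambda$ onto $e_\lambda^\perp$, and
\begin{equation}\label{eq:curv}
\partial_\lambda\partial_{\bar\lambda}\log\|e_\lambda\|^2=\frac{\|\dot e_\lambda\|^2\|e_\lambda\|^2-|(\dot e_\lambda,e_\lambda)|^2}{\|e_\lambda\|^4}=\frac{\|S_\lambda e_\lambda\|^2}{\|e_\lambda\|^2}\le\kappa(\lambda)^2 .
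\end{equation}
Up to sign, the left-hand side is the curvature of Cowen and Douglas \cite{CD}.

\begin{lemma}\label{lem:unbdd}
For every integer $k$ with $0\le k<m(X)$ we have $\limsup_{s\to\infty}|s|^{1-k}\kappa(s)=\infty$.
\end{lemma}

\begin{proof}
Only $k=0$ needs an argument. If $\kappa(s)=O(1/|s|)$, then by \eqref{eq:curv} and Jensen's formula the mean of $\log\|e_\lambda\|$ over $|\lambda|=r$ is $O(\log^2r)$. Take distinct points $a,b$ of the underlying interval or domain. Continuity of the embedding gives $\log\|e_\lambda\|\ge\max(\Re\lambda a,\Re\lambda b)-C$. So the mean grows at least linearly in $r$, a contradiction.
\end{proof}

We use the Poincar\'e inequality of Kannan, Lov\'asz and Simonovits \cite{KLS} (see also \cite{Bob}). For a log-concave probability measure $\nu$ on $\R$ or $\R^2$ with variance $V$, and for smooth $f$,
\begin{equation}\label{eq:poinc}
\min_c\int|f-c|^2\,d\nu\le CV\int|\nabla f|^2\,d\nu,
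\end{equation}
where $C$ is an absolute constant.

\begin{proposition}\label{prop:LC}
If $\mu\in\LC$, then $X(\mu)$ is admissible and $\kappa^2\asymp V_\mu$ with absolute constants.
\end{proposition}

\begin{proof}
Exponential sums $h$ without the frequency $\lambda$ are dense in $X(\mu)$. For such $h$ the equation $u'-\lambda u=h$ is solved by an exponential sum. Applying \eqref{eq:poinc} to $\nu=\mu_\lambda$ and $f=u/e_\lambda$, we get $\min_c\|u-ce_\lambda\|^2\lesssim V_\mu(\lambda)\|h\|^2$. By passing to the limit we obtain admissibility and $\kappa^2\lesssim V_\mu$. The reverse bound is \eqref{eq:curv}.
\end{proof}

\section{Proofs of Theorems \ref{thm:1}--\ref{thm:3}}\label{sect:Proof}

\subsection{The upper bound}
We prove parts (2) and (3) of Theorem~\ref{thm:3}. The difference quotient below is used in the same way in \cite{BBB4}, and Step~3 adapts the comparison of two annihilating vectors from \cite{BBB1,BBB3}.

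Let $m=m(X)<\infty$. Take an exact system and a partition, and define $N$ and $E$ by \eqref{eq:NE}. We may assume that $\Lambda_1$ contains a point $\lambda_0$. Put $G=g_{\lambda_0}$. Then $E$ is spanned by $G$ and the functions $G/(z-\lambda)$, $\lambda\in\Lambda_1\setminus\{\lambda_0\}$. For $w\notin Z(G)$ define
\[
R_wF=\frac{F-F(w)G/G(w)}{z-w},\qquad R=R_{\lambda_0}.
\]
These operators are bounded and preserve $N$. They also preserve $E$, since $R_wG=0$ and each $G/(z-\lambda)$ is an eigenvector. They act on $F/G$ as divided differences, so $R_w-R=(w-\lambda_0)R_wR$. Let $\rho$ be the operator induced by $R$ on $N/E$.

Take $F\in N$ and a vector $h\in X$ annihilating $E$. Put $A(w)=\langle h,R_wF\rangle$. Near $\lambda_0$ we have
\begin{equation}\label{eq:taylor}
A(w)=\sum_{j\ge0}(w-\lambda_0)^j\langle h,R^{j+1}F\rangle .
\end{equation}
The $\F$-valued function $B_w=(G(w)F-F(w)G)/(z-w)$ is locally bounded and is entire in $w$ for each $z$. Hence it is entire. For $\lambda\in Z(G)$ we have $B_\lambda=-F(\lambda)G/(z-\lambda)\in E$. Therefore $A(w)=\langle h,B_w\rangle/G(w)$ is entire. By \eqref{eq:div},
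\begin{equation}\label{eq:AG}
A(w)G(w)=G(w)\langle S_wh,F\rangle-F(w)\langle S_wh,G\rangle .
\end{equation}

\smallskip
{\it Step 1: $\rho$ is nilpotent.} By \eqref{eq:AG}, $|(A(w)-c)G(w)|\lesssim(1+|w|)^{m-1}\|e_w\|$ for each $c\in\CC$. Suppose that $A-c$ is divisible by a polynomial $P$ of degree $3m$. Then $(A-c)G/P\in\F$ by Lemma~\ref{lem:member}, and $(A-c)/P$ is constant because $G$ is rigid. By Picard's theorem it follows that $A$ is a polynomial of degree at most $3m$. This holds for all $F$ and $h$, so \eqref{eq:taylor} gives $\rho^{3m+2}=0$.

\smallskip
{\it Step 2: $\rho^m=0$.} Otherwise, by Step 1, there is $F\in N$ with $R^mF\notin E$ and $R^{m+1}F\in E$. Choose $h$ annihilating $E$ with $\langle h,R^mF\rangle=1$. Then $A$ is a monic polynomial of degree $m-1$.

Suppose that $F/G$ takes a value $c$ at infinitely many points $w_n\notin Z(G)$. Since $F\ne cG$, we have $w_n\to\infty$. The functions
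\[
w_n^{1-m}R_{w_n}F=w_n^{1-m}\,\frac{F-cG}{z-w_n}
\]
are bounded in $\F$ and tend to zero pointwise, hence weakly. This contradicts $w_n^{1-m}A(w_n)\to1$. So $F/G$ takes every value outside a countable set only finitely many times. By Picard's theorem it is rational. Its poles are simple and lie in $\Lambda_1$, so $F\in PG+E$ for a polynomial $P$. By rigidity $P$ is constant. Thus $F\in E$, a contradiction.

For $\Lambda_1=\Lambda$ we have $N=\F$. Since $F=R^m((z-\lambda_0)^mF)$ for $F\in\F_m$, Step 2 gives $\F_m\subset E$. Hence $E=\F$, which proves part (2).

\smallskip
{\it Step 3: \eqref{eq:star} implies $\dim\ker\rho\le1$.} Otherwise there are $F_1,F_2\in N$ with $RF_i\in E$, and $h_1,h_2$ annihilating $E$, such that $\langle h_j,F_i\rangle=\delta_{ij}$. The four corresponding functions $A$ vanish by \eqref{eq:taylor}. By \eqref{eq:AG} the matrix $(\langle S_wh_j,F_i\rangle)_{i,j}$ has rank at most one for every $w\notin Z(G)$.

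By \eqref{eq:star} there is a sequence $w\to\infty$ outside $Z(G)$ along which $|w|(\|S_wh_1\|+\|S_wh_2\|)$ is bounded. For $U\in\F_1$ formula \eqref{eq:div} gives
\[
\langle wS_wh_j+h_j,U\rangle=\langle S_wh_j,zU\rangle\to0
\]
along this sequence. So $wS_wh_j\to-h_j$ weakly. The matrices $(w\langle S_wh_j,F_i\rangle)$ then tend to $-I$, which is impossible.

Steps 2 and 3 give $\dim N/E\le m\dim\ker\rho\le m$. Together with part (1), proved next, this gives part (3).

\subsection{Construction of the system}\label{subs:constr}
As in \cite{BBB3,Sem}, synthesis will be destroyed by peaks placed at a sparse sequence of points. No explicit generating function is available, so we use successive approximation.

A {\it triple} $(\Phi,p,q)$ consists of a function $\Phi\in\F_\infty$ and nonzero polynomials $p,q$ of degrees $d\ge1$ and $d-1$, such that
\begin{equation}\label{eq:dist}
\dist(\Phi p,\Phi\PP_d)>1 .
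\end{equation}
We attach to it the functions $F=\Phi p$ and $G=\Phi q$. A triple $(\tilde\Phi,\tilde p,\tilde q)$ is a {\it $(k,\eps)$-extension} of it if $p$ divides $\tilde p$, $\|\tilde F-F\|_k<\eps$ and $\|\tilde G-G\|<\eps$. Put
\[
J_r(U)=\frac1{2\pi}\int_0^{2\pi}\log|U(re^{i\theta})|\,d\theta,\qquad J_r^*=\sup_{\|U\|\le1}J_r(U).
\]
The number $J_r^*$ is finite, and $J_r$ is continuous on $\F\setminus\{0\}$ by the theorems of Hurwitz and Jensen. We shall use the identity
\begin{equation}\label{eq:max}
\frac1{2\pi}\int_0^{2\pi}\log|a+e^{i\theta}b|\,d\theta=\log\max(|a|,|b|).
\end{equation}
For $k\ge0$ and $n\in\N$ consider three conditions on $G\in\F$:
\begin{itemize}
\item[(a$_n$)] $zG\notin\F$ or $\|zG\|>n$;
\item[(b$_n$)] $J_r(G)>J_r^*-(k+2)\log r$ for some $r>n$;
\item[(c$_n$)] $G(0)\ne0$, and $G$ has no multiple zeros in $|z|\le n$.
\end{itemize}
Each defines an open subset of $\F$; for (a$_n$) this follows from the weak compactness of balls. By Lemma~\ref{lem:moves}, if $k<m(X)$, then every triple has a $(k,\eps)$-extension satisfying any one prescribed condition from this list.

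Fix $k<m(X)$. Starting from any triple, construct a chain $(\Phi_j,p_j,q_j)$, $j\ge0$, in which the $j$-th triple is a $(k,\eps_j)$-extension of the previous one and all the conditions are treated in turn. We choose the $\eps_j$ inductively, decreasing so fast that the following hold.
\begin{itemize}
\item[(i)] $F_j\to F$ in $\F_k$ and $G_j\to G$ in $\F$.
\item[(ii)] $G$ lies in the open set treated at step $j$, for every $j$.
\item[(iii)] $\|(F-F_j)q_j/p_j\|\le1/j$ for $j\ge1$.
\end{itemize}
Property (iii) can be arranged because $p_j$ divides all later $F_i$, and multiplication by $q_j/p_j$ is bounded on such functions.

The limit $G$ has simple zeros and $G(0)\ne0$. We claim that it is rigid. Let $TG\in\F$. By \eqref{eq:max},
\[
\frac1{2\pi}\int_0^{2\pi}\log^+|T(re^{i\theta})|\,d\theta+J_r(G)=\frac1{2\pi}\int_0^{2\pi}J_r\bigl((T+e^{i\theta})G\bigr)\,d\theta\le J_r^*+\log(\|TG\|+\|G\|).
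\]
By the conditions (b$_n$), the first integral is $O(\log r)$ along a sequence $r\to\infty$. The Poisson inequality gives $\log\max_{|z|=r/2}|T|\lesssim\log r$ along this sequence, so $T$ is a polynomial. If $T$ were not constant, division would give $zG\in\F$, against the conditions (a$_n$).

If $m(X)<\infty$, we apply this construction with $k=m(X)-1$. The initial triple is $(\Phi_0,z,1)$, where $\Phi_0$ is a sufficiently large multiple of a nonzero element of $\F_\infty$.

If $m(X)=\infty$, we let $k$ grow along the chain. For this we replace (a$_n$) and (b$_n$) by the condition
\begin{itemize}
\item[(d$_n$)] $G(0)\ne0$, and there is no $\Psi\in\F$ such that $\Psi/G$ is entire, $\Psi(0)=0$, $\|\Psi\|\le n$ and $\max_{|z|\le1}|\Psi|\ge1$.
\end{itemize}
A function with $G(0)\ne0$ is rigid exactly when it satisfies (d$_n$) for all $n$. Each (d$_n$) is open. Indeed, let $G_i\to G$ with $G(0)\ne0$, and let $\Psi_i$ show that $G_i$ violates (d$_n$). A weak limit point $\Psi$ of the $\Psi_i$ is a locally uniform limit point, and $\Psi/G$ is entire by Hurwitz's theorem. So $G$ violates (d$_n$).

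Moreover, for all $k,n,\eps$, every triple has a $(k,\eps)$-extension satisfying (d$_n$). To find it, run the construction above from this triple with $\sum\eps_j<\eps$. The limit satisfies (d$_n$), and so does $G_j$ for large $j$.

Now start from $(\Phi_0,z,1)$, use a $(j,\eps_j)$-extension at step $j$, and treat the conditions (c$_n$) and (d$_n$) in turn. We obtain a chain satisfying (i)--(iii) for every $k$. Again $G$ is rigid, has simple zeros, and $G(0)\ne0$.

\subsection{Properties of the system}
Put $\Lambda=Z(G)\cup\{0\}$. The system $\{e_\lambda\}_{\lambda\in\Lambda}$ is exact by Subsection~\ref{subs:mixed}. Let $d_j=\deg p_j$. The spaces $M_j=(F/p_j)\PP_{d_j}\subset\F$ increase with $j$. Let $M$ be the closure of their union. Then $F/z\in M_0$, and $G\in M$ by (i) and (iii).

For $P\in\PP_{d_j}$ and $i\ge j$ we have $F_iP/p_j\in\Phi_i\PP_{d_i}$, so $\|F_i-F_iP/p_j\|>1$. Letting $i\to\infty$, we obtain $\dist(F,M)\ge1$.

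Let $\Lambda_2\subset Z(G)$ be the set of common zeros of $M$, and put $\Lambda_1=\Lambda\setminus\Lambda_2$. We claim that
\begin{equation}\label{eq:near}
\Psi\in M,\quad\Psi(a)=0,\quad a\notin\Lambda_2\quad\Longrightarrow\quad\Psi/(z-a)\in M .
\end{equation}
Indeed, $(F/p_j)(a)\ne0$ for all $j$ from some $j_0$ on. Approximate $\Psi$ by $\Psi_j\in M_j$. After subtracting small multiples of $F/p_{j_0}$ we may assume $\Psi_j(a)=0$. Then the polynomial factor of $\Psi_j$ vanishes at $a$, so $\Psi_j/(z-a)\in M_j$. It remains to pass to the limit.

By \eqref{eq:near}, the spaces \eqref{eq:NE} for this partition satisfy $E\subset M\subset N$. For $0\le k<m(X)$ the function $z^kF$ lies in $\F$. It vanishes on $\Lambda_2$ because $F/z\in M$, so it lies in $N$.

These functions are linearly independent modulo $M$. Otherwise take a nonzero polynomial $P$ of least degree with $PF\in M$. It is not constant, since $F\notin M$. Choose $a$ with $F(a)\ne0$ and apply \eqref{eq:near} to $PF-aP(a)F/z$. We get
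\[
\frac{P-P(a)}{z-a}\,F+P(a)\frac Fz\in M,
\]
which contradicts the choice of $P$. Thus $\dim N/E\ge m(X)$, and Theorem~\ref{thm:3} is proved.

\subsection{Log-concave measures}
By Proposition~\ref{prop:LC}, the infimum in Theorem~\ref{thm:1} equals $m(X(\mu))$. When it is finite, Lemma~\ref{lem:mean} gives \eqref{eq:star}. So Theorem~\ref{thm:1} follows from Theorem~\ref{thm:3}.

To deduce Corollary~\ref{cor}, note that $V_\mu\le(\operatorname{diam}\Omega)^2$. For the weight $e^{-|t|^p}$, Laplace's method gives $V_\mu(\lambda)\asymp(1+|\Re\lambda|)^{(2-p)/(p-1)}$. For the weight in (3), $\log\|e_\lambda\|$ depends only on $\Re\lambda$ and grows exponentially, so $V_\mu$ has no polynomial bound.

\begin{remark}\label{rem:monotone}
Put $t_n=1-2^{-n}$, and let $v(t)=v_n=\exp(-2^{n+1})$ for $t_n\le|t|<t_{n+1}$, $n\ge0$. This weight decreases towards the endpoints of $(-1,1)$. It lies between the log-concave weights $e^{-2/(1-|t|)}$ and $e^{-1/(1-|t|)}$. Nevertheless $\Def L^2(v)=\infty$.

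Indeed, by monotonicity integration from $0$ is bounded on $L^2(v)$, so the space is admissible. Take $\lambda=4^n$ and $u=\chi e_\lambda$, where $\chi$ rises linearly from $0$ to $1$ on $[t_n,t_n+1/\lambda]$ and is constant on either side. Then $\|u'-\lambda u\|^2\lesssim\lambda v_ne^{2\lambda t_n}$. The integral of $|e_\lambda|^2v$ over each of the intervals $[t_n-1/\lambda,t_n]$ and $[t_{n+1}-1/\lambda,t_{n+1}]$ is $\gtrsim\lambda^{-1}e^{2^n}v_ne^{2\lambda t_n}$. The same lower bound then holds for $\|u-ce_\lambda\|^2$, uniformly in $c$. Hence $\kappa(\lambda)^2\gtrsim\lambda^{-2}e^{\sqrt\lambda}$, and Theorem~\ref{thm:3}(1) applies.
\end{remark}

\subsection{Planar domains}
We prove Theorem~\ref{thm:2}. For a Lipschitz Jordan domain, polynomials, and hence exponential sums, are dense in $A^2(\Omega)$ and in $E^2(\Omega)$. Both spaces are preserved by integration and by multiplication by $e_\lambda$. So they are admissible.

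Let $\Omega$ be convex. The Bergman space is covered by Theorem~\ref{thm:1}. For the Smirnov space put $d\mu=\dist(\zeta,\partial\Omega)\,dA$ on $\Omega$. The density is concave, so $\mu\in\LC$. We use the Littlewood--Paley estimate
\[
\|h\|^2_{E^2(\Omega)}\asymp|h(\zeta_0)|^2+\int|h'|^2\,d\mu,
\]
valid in Lipschitz domains for fixed $\zeta_0\in\Omega$ (see \cite{JK}). Let $S_w$ and $\|\cdot\|$ refer to $X(\mu)$. If $h\in E^2(\Omega)$, then $h,h'\in X(\mu)$. For $|w|\ge1$ the function $u=(S_wh'-h)/w$ satisfies $u'=S_wh'$ and $u'-wu=h$. Therefore
\[
\|u\|_{E^2(\Omega)}\lesssim\|u\|+\|u'\|\lesssim\|S_wh'\|+\|h\|/|w| .
\]
So boundedness of $\kappa$ and condition \eqref{eq:star} pass from $X(\mu)$ to $E^2(\Omega)$. Theorem~\ref{thm:3} gives (1).

Let $\Omega$ be non-convex. Since $\Omega$ is the interior of its closure, there are $a,b\in\Omega$ such that $[a,b]$ contains a point outside $\overline\Omega$. Join $a$ to $b$ by a polygonal path $\gamma$ in $\Omega$ and close it by the segment $[b,a]$. The winding number of this closed curve jumps by one when the segment is crossed at that point. So the winding number is a nonzero integer $\ell$ at some point $\zeta_1\notin\overline\Omega$ off the line through $a$ and $b$.

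Choose $\tau$ with $|\tau|=1$ so that $\Re(\tau\zeta)$ equals a constant $x_0$ on $[a,b]$, and $x_1=\Re(\tau\zeta_1)<x_0$. Put $h=1/(\zeta-\zeta_1)\in X$. For $\lambda=r\tau$ with $r>0$, let $u=S_\lambda h$. By the residue theorem,
\[
2\pi i\ell e^{-\lambda\zeta_1}=u(b)e^{-\lambda b}-u(a)e^{-\lambda a}+\int_{[b,a]}h(\zeta)e^{-\lambda\zeta}\,d\zeta .
\]
The right-hand side is $O((1+\kappa(\lambda))e^{-rx_0})$. Hence $1+\kappa(r\tau)\gtrsim e^{r(x_0-x_1)}$ and $m(X)=\infty$. Now (2) follows from Theorem~\ref{thm:3}(1).

\section{Technical lemmas}\label{sect:Tech}

\subsection{A test for membership in $\F$}

\begin{lemma}\label{lem:member}
Let $m=m(X)<\infty$. If $\Psi$ is entire and $|\Psi(w)|\lesssim(1+|w|)^{-2m-1}\|e_w\|$, then $\Psi\in\F$.
\end{lemma}

\begin{proof}
Let $h=\sum a_je_{\lambda_j}$ be an exponential sum. For $w\notin\{\lambda_j\}$ put
\[
u_w=\sum\frac{a_je_{\lambda_j}}{\lambda_j-w},\qquad\beta(w)=\frac{(u_w,e_w)}{\|e_w\|^2}.
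\]
The projections of $u_w$ and $\dot e_w$ onto $e_w^\perp$ are $S_wh$ and $S_we_w$. Since $u_w$ is holomorphic in $w$,
\[
\partial_{\bar w}\beta=\frac{(u_w,\dot e_w)}{\|e_w\|^2}-\frac{(u_w,e_w)(e_w,\dot e_w)}{\|e_w\|^4}=\frac{(S_wh,S_we_w)}{\|e_w\|^2}.
\]
Near $\lambda_j$ we have $\beta(w)=a_j/(\lambda_j-w)+O(1)$, and at infinity $\Psi\beta=o(1/|w|)$. Stokes' formula gives
\[
\Bigl|\sum a_j\Psi(\lambda_j)\Bigr|=\frac1\pi\Bigl|\int_\CC\Psi\,\partial_{\bar w}\beta\,dA\Bigr|\le\frac{\|h\|}\pi\int_\CC\frac{|\Psi(w)|\kappa(w)^2}{\|e_w\|}\,dA(w)\lesssim\|h\| .
\]
So $e_\lambda\mapsto\Psi(\lambda)$ extends to a bounded functional on $X$.
\end{proof}

\subsection{Extensions of triples}

\begin{lemma}\label{lem:moves}
Let $0\le k<m(X)$, $n\in\N$ and $\eps>0$. For each of the conditions {\rm(a$_n$)}, {\rm(b$_n$)}, {\rm(c$_n$)}, every triple $(\Phi,p,q)$ has a $(k,\eps)$-extension for which $\tilde G$ satisfies this condition.
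\end{lemma}

\begin{proof}
Fix $\Theta\in\F_\infty$ without zeros in $|z|\le n$ or on $Z(p)$. We use \eqref{eq:herm} with $\omega=z^kp$. Constants may depend on the triple, on $k$ and on $\Theta$. The distance from a vector to the span of finitely many linearly independent vectors is a continuous function of their joint Gram matrix. In particular, \eqref{eq:dist} survives small perturbations of $\Phi$ in $\F_d$.

\smallskip
{\it Condition {\rm(a$_n$)}.} By Lemma~\ref{lem:unbdd} and \eqref{eq:kappa}, there are a sequence $s\to\infty$ and unit vectors $U=U_s\in\F_\infty$ with
\[
\eta:=\|(z-s)U\|=o(|s|^{1-k}).
\]
All limits below are taken along this sequence. On every fixed disk $|U|\lesssim\eta/|s|\to0$. So the coefficients of $P_U$ are $O(\eta/|s|)$, and the function $U^\circ=U-P_U\Theta=z^kpU_1$ satisfies
\[
\|U^\circ\|\to1,\qquad U^\circ\to0\text{ weakly},\qquad\|(z-s)U^\circ\|\lesssim\eta .
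\]
Put $W=s^kU_1$. Then
\[
pW-U^\circ=-\sum_{j=1}^ks^{j-1}z^{-j}(z-s)U^\circ\to0,\qquad\|(1-z/s)pW\|_k\lesssim|s|^{k-1}\eta\to0 .
\]
Choose $t=t_s\to+\infty$ so slowly that $t|s|^{k-1}\eta\to0$. Define
\[
\tilde\Phi=\Phi+tW,\qquad\tilde p=(1-z/s)p,\qquad\tilde q=(1-z/s)q+\frac ctp,
\]
where $|c|=\eps/2$ and $c$ is chosen so that $\deg\tilde q=d$. Then $\tilde F\to F$ in $\F_k$. Hence $\tilde FP/p\to\Phi P$ in $\F$ whenever $\deg P\le d$. The function $Y=\tilde\Phi p/t=pW+F/t$ satisfies $\|Y\|\to1$ and $Y\to0$ weakly. Since $p(s)\ne0$ for large $s$,
\[
\tilde\Phi\PP_{d+1}=(\tilde F/p)\PP_d+\CC Y .
\]
The vector $Y$ is asymptotically orthogonal to $\tilde F$ and to the first summand. Therefore
\[
\dist(\tilde F,\tilde\Phi\PP_{d+1})\to\dist(F,\Phi\PP_d)>1 .
\]
Next, $\tilde G=\tilde Fq/p+cY$, so $\|\tilde G-G\|\to\eps/2$. Finally, $z\tilde Fq/p$ stays bounded, while $zY=s(Y-\tilde F/t)$ has norm $(1+o(1))|s|$. Thus $\|z\tilde G\|\to\infty$, and every sufficiently large $s$ in the sequence will do.

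\smallskip
{\it Condition {\rm(b$_n$)}.} For $r>n$ choose $U\in\F_\infty$ with $\|U\|\le1$ and $J_r(U)>J_r^*-1$. In \eqref{eq:herm} we have $\|U_1\|_{k+d}\lesssim1$, and $|U|\lesssim r^{k+d}\max(|U_1|,|\Theta|)$ on $|z|=r$. Both bounds are uniform in $r$. By \eqref{eq:max}, for some $\theta$ the function $W=U_1+e^{i\theta}\Theta$ satisfies
\[
J_r(W)\ge J_r^*-(k+d)\log r-C,\qquad\|W\|_{k+d}\le C .
\]
Fix $\delta>0$, independent of $r$, so small that $(\Phi+cW,p,q)$ is a $(k,\eps)$-extension whenever $|c|=\delta$. By \eqref{eq:max} again, one such $c$ gives $J_r(\Phi+cW)\ge J_r(W)+\log\delta$. As $\deg q=d-1$, we obtain $J_r(\tilde G)\ge J_r^*-(k+1)\log r-C'$ with $C'$ independent of $r$. It remains to take $r$ large.

\smallskip
{\it Condition {\rm(c$_n$)}.} Put $\tilde\Phi=\Phi-c\Theta$. Here $c$ is small, differs from $\Phi(0)/\Theta(0)$, and is not a critical value of $\Phi/\Theta$ in $|z|\le n$. Keep $p$. Move the zeros of $q$ slightly so that they become simple and avoid $Z(\tilde\Phi)\cup\{0\}$.
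\end{proof}

\subsection{Resolvents of hyponormal operators}
A closed densely defined operator $T$ in a Hilbert space is {\it hyponormal} if $\dom T\subset\dom T^*$ and $\|T^*f\|\le\|Tf\|$ on $\dom T$. Then each $T_w=T-\bar w$ is hyponormal too. The regularization of the resolvent used below is a familiar tool for such operators, see \cite{MP}.

\begin{lemma}\label{lem:super}
Let $T$ be hyponormal, and let every $T_w$ be bounded below. For any vector $h$ the function
\[
u(w,\xi)=\sup_{0\ne f\in\dom T}\frac{|(h,f)|^2}{\|T_wf\|^2+|\xi|^2\|f\|^2}
\]
is superharmonic on $\CC^2=\R^4$. For $0<\delta\le r$ we have, with an absolute constant,
\[
\int_{|w|<r}u(w,\delta)\,dA(w)\lesssim\Bigl(1+\log\frac r\delta\Bigr)\|h\|^2 .
\]
\end{lemma}

\begin{proof}
Put $t=|\xi|^2$. The form in the denominator defines an isomorphism
\[
L=T^*T-wT-\bar wT^*+|w|^2+t
\]
of $\dom T$, with the graph norm, onto its antidual. Its inverse $K$ is smooth in $(w,t)$, and $u=(Kh,h)$. We have $\partial_wL=-T_w$, $\partial_{\bar w}L=-T_w^*$ and $\partial_tL=1$. With $g=Kh$, differentiation gives
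\begin{align*}
\partial_w\partial_{\bar w}u&=(KT_wg,T_wg)+(KT_w^*g,T_w^*g)-\|g\|^2,\\
\partial_\xi\partial_{\bar\xi}u&=u_t+tu_{tt}=-\|g\|^2+2t(Kg,g).
\end{align*}
So it suffices to show that
\begin{equation}\label{eq:y}
(Ky,y)\le\|g\|^2-t(Kg,g)\qquad\text{for }y=T_wg\text{ and }y=T_w^*g .
\end{equation}
Put $b=Kg\in\dom T$. For $f\in\dom T$ we have
\[
(T_wg,f)=(g-tb,T_w^*f)+t(T_wb,f),\qquad(T_w^*g,f)=(g-tb,T_wf)+t(T_w^*b,f).
\]
In both cases hyponormality and the Cauchy--Schwarz inequality give
\[
|(y,f)|^2\le\bigl(\|g-tb\|^2+t\|T_wb\|^2\bigr)\bigl(\|T_wf\|^2+t\|f\|^2\bigr).
\]
Since $\|T_wb\|^2+t\|b\|^2=(g,b)$, the first factor equals $\|g\|^2-t(Kg,g)$. This proves \eqref{eq:y}, and $u$ is superharmonic.

We have $0\le u\le\|h\|^2/|\xi|^2$. By the Riesz decomposition theorem in $\R^4$,
\[
u(w,\xi)=\int\frac{d\sigma(w',\xi')}{|w-w'|^2+|\xi-\xi'|^2}
\]
for a positive measure $\sigma$. Multiplying by $|\xi|^2$ and letting $\xi\to\infty$, we get $\sigma(\CC^2)\le\|h\|^2$ by Fatou's lemma. The integral of the kernel over $|w|<r$ is largest for $w'=0$, where it equals $\pi\log(1+r^2/|\xi-\xi'|^2)$. The mean of this expression over $|\xi|=\delta$ is $\lesssim1+\log(r/\delta)$, uniformly in $\xi'$. Since $u$ depends on $\xi$ only through $|\xi|$, the estimate follows.
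\end{proof}

\subsection{Convexity and condition \eqref{eq:star}}
Let $\varphi$ be a smooth function on $\CC$ whose real Hessian lies between two positive multiples of the identity. Let $\mathcal A$ be the space of all entire functions in $L^2(e^{-\varphi}dA)$. Denote by $\Pi$ the orthogonal projection onto $\mathcal A$, and by $D$ differentiation in $\mathcal A$ with its maximal domain. We need two known facts.

The first is H\"ormander's estimate \cite{Hor}: for smooth $v\in L^2(e^{-\varphi}dA)$,
\[
\|v-\Pi v\|^2\le\int\frac{|\partial_{\bar\zeta}v|^2}{\varphi_{\zeta\bar\zeta}}\,e^{-\varphi}\,dA .
\]
The second is Christ's estimate \cite{Chr} (see also \cite{MO}). Since $\Delta\varphi\asymp1$, the reproducing kernels of $\mathcal A$ satisfy $|k_a(\zeta)|^2\lesssim\exp(\varphi(a)+\varphi(\zeta)-c|\zeta-a|^c)$ for some $c>0$.

\begin{lemma}\label{lem:hypo}
The operator $D$ is densely defined, and $D^*$ is hyponormal.
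\end{lemma}

\begin{proof}
Let $\mathcal K$ be the linear span of the kernels $k_a$, and let $f\in\mathcal K$. We have $|\nabla\varphi|\lesssim1+|\zeta|$, so $|\nabla\varphi|f\in L^2(e^{-\varphi}dA)$ by Christ's estimate. Integration by parts, justified by cutoff functions $\chi(\zeta/r)$ with $r\to\infty$, gives
\[
\|f'\|^2=\int|f|^2\,\partial_\zeta\partial_{\bar\zeta}e^{-\varphi}\,dA=\int|f|^2\bigl(|\varphi_\zeta|^2-\varphi_{\zeta\bar\zeta}\bigr)e^{-\varphi}\,dA .
\]
Thus $\mathcal K\subset\dom D$. In the same way $f\in\dom D^*$ and $D^*f=\Pi(\varphi_{\bar\zeta}f)$. Convexity of $\varphi$ means that $|\varphi_{\bar\zeta\bar\zeta}|\le\varphi_{\zeta\bar\zeta}$. So H\"ormander's estimate for $v=\varphi_{\bar\zeta}f$ yields
\[
\|D^*f\|^2=\|v\|^2-\|v-\Pi v\|^2\ge\int|f|^2\Bigl(|\varphi_\zeta|^2-\frac{|\varphi_{\bar\zeta\bar\zeta}|^2}{\varphi_{\zeta\bar\zeta}}\Bigr)e^{-\varphi}\,dA\ge\|Df\|^2 .
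\]

Since $D$ is closed, it remains to check that $\mathcal K$ is a core for $D^*$. By \eqref{eq:poinc} the operator $D$ is onto. Hence $D^*$ is bounded below, and its range is the orthogonal complement of the constants. The identity $(h,D^*k_a)=h'(a)$ extends by continuity from $\dom D$ to all $h\in\mathcal A$. So only the constants are orthogonal to $D^*\mathcal K$. Thus $D^*\mathcal K$ is dense in the range of $D^*$, and $\mathcal K$ is a core.
\end{proof}

\begin{lemma}\label{lem:mean}
For $\mu\in\LC$, $h\in X(\mu)$ and $r>0$ we have, with an absolute constant,
\begin{equation}\label{eq:mean}
\int_{|w|<r}\|S_wh\|^2\,dA(w)\lesssim\|h\|^2\log\Bigl(2+r^2\max_{|w|\le r}V_\mu(w)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Since $\kappa$ is locally bounded, we may assume that $h$ is an exponential sum.

First let $d\mu=e^{-\varphi}dA$ with $\varphi$ as above. By \eqref{eq:poinc}, $D-w$ maps onto $\mathcal A$, and the operator $S_w$ of least-norm solution has norm $\lesssim V_\mu(w)^{1/2}$ on the whole of $\mathcal A$. Put $T=D^*$. For $g\in\mathcal A$ and $f\in\dom T$ we have $(g,f)=(S_wg,T_wf)$. Hence $\|f\|^2\lesssim V_\mu(w)\|T_wf\|^2$, and the range of $T_w$ is $e_w^\perp$. In the notation of Lemma~\ref{lem:super} this gives
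\[
\|S_wh\|^2=u(w,0)\lesssim\bigl(1+\delta^2V_\mu(w)\bigr)u(w,\delta).
\]
Take $\delta=\min\bigl(r,(\max_{|w|\le r}V_\mu)^{-1/2}\bigr)$. Then \eqref{eq:mean} follows from Lemmas~\ref{lem:super} and~\ref{lem:hypo}.

Now let $\mu\in\LC$ be arbitrary, regarded as a measure on $\CC$. Define $d\mu^{(n)}=e^{-\varphi_n}dA$ by
\[
e^{-\varphi_n(\zeta)}=\frac n\pi\,e^{-|\zeta|^2/n}\int e^{-n|\zeta-a|^2}\,d\mu(a).
\]
The integral is log-concave in $\zeta$ by Pr\'ekopa's theorem \cite{Pre}. It is also the product of $e^{-n|\zeta|^2}$ and a log-convex function. So the Hessian of $\varphi_n$ lies between $2/n$ and $2n+2/n$, and \eqref{eq:mean} holds for $\mu^{(n)}$.

The inner products $(e_z,e_w)$ in $L^2(\mu^{(n)})$ converge to those in $L^2(\mu)$ locally uniformly in $z$ and $w$. Therefore $V_{\mu^{(n)}}\to V_\mu$ locally uniformly. If $w$ is not a frequency of $h$, then $\|S_wh\|$ is the distance from a fixed exponential sum to $\CC e_w$. So these norms converge too, as does $\|h\|$. Fatou's lemma gives \eqref{eq:mean} for $\mu$.
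\end{proof}

This completes the proofs of Theorems~\ref{thm:1}--\ref{thm:3}.

\end{document}
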